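\documentclass[12pt,a4paper,reqno]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{Sharp phase transition and cumulative merging percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In cumulative merging percolation, introduced by M\'enard and Singh, the open sites of a Bernoulli configuration on $\ZZ^d$ are grouped into clusters by repeatedly joining two clusters whose distance is at most the $\alpha$th power of the smaller of their sizes. We prove that the phase transition of this model is sharp. For all $d\ge1$ and $\alpha\ge1$, the size of a cluster has an exponential tail at every subcritical density, and does not at the critical one. We also find the order of the tail exponent for the radius of a subcritical cluster and of its stabiliser; this tail is never exponential. The proof combines an influence inequality with a packing argument.
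\end{abstract}

\section{Introduction}\label{sec:intro}

\par A percolation model has a {\bf sharp} phase transition if its clusters are very small as soon as the density is below the point at which an infinite cluster appears. For Bernoulli percolation on $\ZZ^d$ this is a theorem of Menshikov~\cite{men} and of Aizenman and Barsky~\cite{ab}. Combined with the work of Aizenman and Newman~\cite{an}, it shows that the size of a cluster has an exponential tail in the whole subcritical phase. Duminil-Copin and Tassion~\cite{dct} found a short proof, and the decision tree method of Duminil-Copin, Raoufi and Tassion~\cite{drt1} has carried sharpness over to many dependent models, see e.g.~\cite{drt2,hm}. These arguments make essential use of the fact that a cluster can be found by following connections outwards from one of its points.

\par Cumulative merging percolation was introduced by M\'enard and Singh~\cite{ms} as a tool for the contact process on graphs of unbounded degree. It describes groups of vertices that keep reinfecting each other, and thereby sustain the infection for long enough to send it even further. With its help they proved that the contact process has a subcritical phase on random geometric graphs and on Delaunay triangulations. For the model on $\ZZ^d$ they established that the critical density is non-trivial. Their multiscale analysis of the subcritical phase applies only at very small densities. It left open how large the clusters are in the rest of that phase, and to our knowledge this question has not been answered since.

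\par We answer it here. The difficulty is that two neighbouring sets may belong to the same cluster only because each has gained mass far away, and that the range of a cluster may grow much faster than its size. We shall therefore not try to explore clusters. Instead we bound the density of self-contained pieces of each size, and show that a large cluster has to be packed with such pieces.

\bigskip

\par {\bf Description of cumulative merging percolation.} Fix a dimension $d\ge1$ and an exponent $\alpha\ge1$, and let $\dist$ denote graph distance on $\ZZ^d$. A partition of a set $V\subseteq\ZZ^d$ is {\bf admissible} if any two distinct classes $K$ and $K'$ satisfy
\begin{equation}\label{eq:adm}
\dist(K,K')>\min\{|K|,|K'|\}^\alpha.
\end{equation}
The inequality persists when $K$ and $K'$ are replaced by non-empty subsets. Hence the common refinement of all admissible partitions of $V$ is admissible. Its classes are the {\bf clusters} of $V$. For finite $V$ they are obtained by starting from singletons and merging pairs that violate~\eqref{eq:adm} until none remains.

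\par Under $\PP_p$, each site of $\ZZ^d$ is open with probability $p$, independently of the others. Let $\omega$ be the set of open sites, and let $\cC_x$ be the cluster of $\omega$ that contains $x$, with $\cC_x=\emptyset$ if $x$ is closed.\footnote{This is the Bernoulli model of~\cite{ms}, where closed sites are kept as clusters of weight zero.} The critical density is
$$
p_c:=\inf\big\{p:\PP_p[|\cC_0|=\infty]>0\big\},
$$
and it is shown in~\cite{ms} that $0<p_c<1$, also when $d=1$.

\par The {\bf stabiliser} $\cS_0$ is the smallest set that contains the origin and, together with any open site $x$, contains all sites within distance $|\cC_x|^\alpha$ of $\cC_x$. In the application to the contact process, it is the region that an infection started at the origin is expected to reach.

\bigskip

\par {\bf Description of results.} Our main theorem says that the transition is sharp.

\begin{theorem}\label{teo:size}
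Let $d\ge1$ and $\alpha\ge1$. For every $p<p_c$ there exists $c>0$ such that
$$
\PP_p\big[|\cC_0|\ge n\big]\le e^{-cn}\quad\text{for all }n\ge1.
$$
\end{theorem}

\par Clusters may be very sparse, so their spatial extent behaves differently from their size. Write $\rad(V):=\sup_{x\in V}\dist(0,x)$, with $\rad(\emptyset)=0$, and set
$$
h(n):=\begin{cases} n/\log n,&\text{if }\alpha=1,\\ n^{1/\alpha},&\text{if }\alpha>1.\end{cases}
$$

\begin{theorem}\label{teo:radius}
For every $p\in(0,p_c)$ there exist $c,C>0$ such that, for all $n\ge2$,
$$
e^{-Ch(n)}\le\PP_p\big[\rad(\cC_0)\ge n\big]\le\PP_p\big[\rad(\cS_0)\ge n\big]\le e^{-ch(n)}.
$$
\end{theorem}

\par In particular, the stabiliser has moments of all orders throughout the subcritical phase. Our last result shows that the fast decay ends precisely at $p_c$.

\begin{theorem}\label{teo:critical}
For every $\epsilon>0$ there are infinitely many $n$ for which
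$$
\PP_{p_c}\big[|\cC_0|\ge n\big]\ge n^{1-\alpha d-\epsilon}.
$$
\end{theorem}

\bigskip

\par {\bf Open problems.} M\'enard and Singh also consider weights $\lambda Z_x$, with $(Z_x)$ i.i.d.\ and $\lambda$ as the parameter. We do not treat that model. Our use of influences requires that a change of the parameter dominates the resampling of a site, and this is not clear for a general law of $Z_x$. It would also be interesting to know whether the constant $c$ in Theorem~\ref{teo:size} is at least a power of $p_c-p$, and whether the exponent in Theorem~\ref{teo:critical} is ever attained when $\alpha d>1$.

\bigskip

\par {\bf Proof overview.} Call a finite set \emph{coherent} if it forms a single cluster on its own. Two coherent sets of size $a$ merge when they are within distance $a^\alpha$. We are thus led to the probability $q_p(a)$ that a box with side of order $a^\alpha$ meets an open coherent set of size about $a$.

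\par If $q_p(a)$ is close enough to one, then there is an infinite cluster. A threshold estimate turns this into the bound $q_p(a)\le a^{-\gamma}$ for $p<p_c$. Pairing a finite-size criterion with an influence inequality is a well-known strategy, used for instance by Bollob\'as and Riordan~\cite{br}. The exponent $\gamma$ that it gives is small, and far from enough to place the model in the perturbative regime after coarse-graining.

\par The main step is to show that any $\gamma>0$ suffices. It implies that, except with probability exponentially small in its size, only a fraction $O(a^{-\beta})$ of a large open coherent set can be covered by disjoint coherent pieces of size about $a$, for some $\beta>0$. On the other hand, if we remove as many pieces of one large size as possible, then what is left falls apart into smaller pieces, and those of bounded size stay within bounded distance of the removed ones. Adding up the contributions of all sizes accounts for less than the whole set, which is a contradiction.

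\bigskip

\par {\bf Structure of the paper.} Section~\ref{sec:tools} recalls the inequalities for product measures that we need, and Section~\ref{sec:coherent} collects deterministic facts about coherent sets. The bound on $q_p(a)$ is obtained in Section~\ref{sec:density}. Theorem~\ref{teo:size} is proved in Section~\ref{sec:decay}, and Theorems~\ref{teo:radius} and~\ref{teo:critical} in Section~\ref{sec:further}.

\par We write $\Lambda_r(x):=(x+[-r,r]^d)\cap\ZZ^d$ and $\Lambda_r:=\Lambda_r(0)$. Constants $c,C>0$ may change between occurrences. Unless we say otherwise, they depend only on $d$ and $\alpha$.

\section{Inequalities for product measures}\label{sec:tools}

\par All functions and events in this section depend on finitely many sites.

\subsection{Influences}

\par Let $g$ be an increasing function of $\omega$ with values in $[0,1]$. The {\bf influence} of a site $x$ is
$$
\Inf_x(g):=\EE_p\big[g(\omega\cup\{x\})-g(\omega\setminus\{x\})\big],
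$$
and the Margulis--Russo formula reads
\begin{equation}\label{eq:russo}
\frac{d}{dp}\EE_p[g]=\sum_x\Inf_x(g).
\end{equation}
Let $\Delta_xg:=g-\EE_p[g\,|\,\omega\setminus\{x\}]$. Talagrand~\cite[Theorem~1.5]{tal} proved that, for a universal constant $C$,
\begin{equation}\label{eq:tal}
\var_p(g)\le C\log\frac{2}{p(1-p)}\sum_x\frac{\|\Delta_xg\|_2^2}{\log\big(e\|\Delta_xg\|_2/\|\Delta_xg\|_1\big)}.
\end{equation}
We shall use this in the following standard form.

\begin{proposition}\label{prop:tal}
Let $g$ be as above, and suppose that $\Inf_x(g)\le\delta\le1$ for all $x$. Then
$$
\var_p(g)\le\frac{C}{\log(e/\delta)}\,\log\frac{2}{p(1-p)}\;\frac{d}{dp}\EE_p[g].
$$
\end{proposition}

\begin{proof}
Fix $x$ with $I:=\Inf_x(g)>0$. Both $\|\Delta_xg\|_1$ and $\|\Delta_xg\|_2^2$ are at most $I$. If $\|\Delta_xg\|_2\le I^{3/4}$, then the term of $x$ in~\eqref{eq:tal} is at most $I^{3/2}$. Otherwise its denominator is at least $\frac14\log(e/I)$. In both cases the term is at most $CI/\log(e/I)$, and it remains to sum over $x$ and use~\eqref{eq:russo}.
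\end{proof}

\subsection{Disjoint occurrence}

\par Increasing events $E_1,\ldots,E_k$, not necessarily distinct, {\bf occur disjointly} if there are pairwise disjoint sets $W_1,\ldots,W_k\subseteq\omega$ such that $E_i$ holds whenever $W_i$ is open. By the inequality of van den Berg and Kesten~\cite{bk},
\begin{equation}\label{eq:bk}
\PP_p[E_1,\ldots,E_k\text{ occur disjointly}]\le\prod_{i=1}^k\PP_p[E_i].
\end{equation}

\section{Coherent sets}\label{sec:coherent}

\par A finite non-empty set $A\subseteq\ZZ^d$ is {\bf coherent} if its only admissible partition is $\{A\}$. For an integer $a\ge1$, an {\bf $a$-piece} is a coherent set whose size lies in $[a,2a)$.

\par Parts (i), (ii) and (iv) of the next lemma amount to the description of clusters by successive mergers in~\cite{ms}. Part (iii) is the analogue of a lemma of Aizenman and Lebowitz~\cite{al} for bootstrap percolation.

\begin{lemma}\label{lemma:basic}
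\begin{enumerate}[(i)]
\item If $A$ and $B$ are coherent and $\dist(A,B)\le\min\{|A|,|B|\}^\alpha$, then $A\cup B$ is coherent.
\item A coherent set with at least two sites is the disjoint union of two coherent sets $A$ and $B$ with $\dist(A,B)\le\min\{|A|,|B|\}^\alpha$.
\item A coherent set of size at least $a$ contains an $a$-piece.
\item Every coherent subset of $V$ lies in one cluster of $V$, and every finite subset of a cluster lies in a coherent subset of that cluster. In particular, finite clusters are coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of an admissible partition to a subset is admissible. A coherent set therefore lies in a single class of any admissible partition of a larger set. In (i), the classes containing $A$ and $B$ would violate~\eqref{eq:adm} if they were distinct, so they coincide.

For (ii), start from the partition into singletons. As long as it has more than one class it is not admissible, and we merge two classes that violate~\eqref{eq:adm}. By (i) all classes remain coherent, and the last merger gives $A$ and $B$. For (iii), pass to the larger of the two parts in (ii) until the size drops below $2a$.

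The first claim in (iv) has been noted above. Say that two sites are equivalent if some coherent subset of $V$ contains both. By (i) this is an equivalence relation, and every finite subset of a class lies in a coherent subset of that class. If two distinct classes violated~\eqref{eq:adm}, then so would two coherent subsets of them, contrary to (i). The classes thus form an admissible partition which refines the partition into clusters, and so they are the clusters.
\end{proof}

\par By (iv), we have $|\cC_0|\ge n$ if and only if the origin lies in an open coherent set of size at least $n$. This event is increasing, so there is almost surely no infinite cluster when $p<p_c$, and $\PP_p[|\cC_0|=\infty]>0$ when $p>p_c$.

\par We next describe the shape of a coherent set. By a tree on $A$ we mean a tree with vertex set $A$, in which an edge $\{x,y\}$ has length $\dist(x,y)$.

\begin{lemma}\label{lemma:tree}
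On every coherent set of size $n$ there is a tree whose $i$th longest edge has length at most $(n/(i+1))^\alpha$, for $1\le i\le n-1$.
\end{lemma}

\begin{proof}
Split the set into $A$ and $B$ as in Lemma~\ref{lemma:basic}(ii), construct trees on $A$ and $B$ recursively, and join them by an edge of length $\dist(A,B)$. Give this edge the label $\min\{|A|,|B|\}$. An edge with label $b$ then has length at most $b^\alpha$.

We claim that for $b\le n$ at most $n/b-1$ labels are greater than or equal to $b$. This is clear for $n=1$. If both $A$ and $B$ have size at least $b$, then by induction the number is at most $(|A|/b-1)+(|B|/b-1)+1$. Otherwise such labels occur only in the larger part, and the claim follows again. Consequently the $i$th largest label is at most $n/(i+1)$.
\end{proof}

\par Summing the lengths of the edges we recover, up to a constant, the diameter bound of~\cite{ms}: every coherent set $A$ satisfies
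\begin{equation}\label{eq:diam}
\diam(A)\le C\phi(|A|),\quad\text{where }\phi(n):=\begin{cases} n\log(2n),&\text{if }\alpha=1,\\ n^\alpha,&\text{if }\alpha>1.\end{cases}
\end{equation}

\section{The density of open pieces}\label{sec:density}

\par For an integer $a\ge3d$, let
$$
s=s(a):=\lfloor a^\alpha/(3d)\rfloor,
$$
and note that $s\ge a^\alpha/(6d)$. Let $E_a(x)$ be the event that $\Lambda_s(x)$ meets an open $a$-piece. It is increasing and, by~\eqref{eq:diam}, depends on finitely many sites. Set $q_p(a):=\PP_p[E_a(0)]$. The goal of this section is the following estimate.

\begin{proposition}\label{prop:density}
For every $p\in(0,p_c)$ there exists $\gamma>0$ such that $q_p(a)\le a^{-\gamma}$ for all large $a$.
\end{proposition}

\subsection{A criterion for percolation}

\par We first show that $q_p(a)$ cannot be too close to one below $p_c$. The argument takes place along a coordinate axis, and so covers $d=1$. It is a renormalisation of the kind used for one-dimensional models in~\cite{ns,ms}.

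\par Given integers $s\ge1$ and $\kappa\ge2$, call a site $x$ {\bf $(s,\kappa)$-good} if there is an open coherent set $A$ with
$$
|A|^\alpha\ge3ds,\qquad A\cap\Lambda_s(x)\ne\emptyset\qquad\text{and}\qquad A\subseteq\Lambda_{\kappa s}(x).
$$
We call $A$ a witness for $x$, and let $\epsilon(s,\kappa)$ be the probability that the origin is not $(s,\kappa)$-good.

\begin{lemma}\label{lemma:criterion}
If $\epsilon(s,\kappa)\le(16\kappa)^{-4}$ for some $s$ and $\kappa$, then there is almost surely an infinite cluster.
\end{lemma}

\begin{proof}
Let $x_i:=ise_1$ for $i\in\ZZ$. A \emph{run} is a set of $12\kappa^2$ consecutive integers, and it is good if $x_i$ is $(s,\kappa)$-good for all its elements $i$. Given a good run, choose a witness for each of these sites, and let $U$ be their union. Consecutive witnesses are within distance $3ds$, so $U$ is coherent by Lemma~\ref{lemma:basic}(i). The boxes $\Lambda_{\kappa s}(x_i)$ and $\Lambda_{\kappa s}(x_j)$ are disjoint when $|i-j|>2\kappa$. Hence $4\kappa$ of the witnesses are pairwise disjoint, and since $\alpha\ge1$,
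\begin{equation}\label{eq:run}
|U|^\alpha\ge3d\cdot4\kappa s.
\end{equation}

Consider the runs $\{-12\kappa^2,\ldots,-1\}$ and $\{2\kappa+1,\ldots,2\kappa+12\kappa^2\}$. If either is good, then its set $U$ meets $\Lambda_{4\kappa s}$ and is contained in $\Lambda_{16\kappa^2s}$, so that the origin is $(4\kappa s,4\kappa)$-good. The two runs depend on disjoint sets of sites, and therefore
$$
\epsilon(4\kappa s,4\kappa)\le\big(12\kappa^2\epsilon(s,\kappa)\big)^2.
$$
Let $(s_0,\kappa_0):=(s,\kappa)$ and $(s_{j+1},\kappa_{j+1}):=(4\kappa_js_j,4\kappa_j)$. As $144\kappa^4(16\kappa)^{-8}\le(64\kappa)^{-4}$, induction gives $\epsilon(s_j,\kappa_j)\le(16\kappa_j)^{-4}$ for all $j$.

By the Borel--Cantelli lemma, almost surely the run $\{0,\ldots,12\kappa_j^2-1\}$ is good for the parameters $(s_j,\kappa_j)$ for all large $j$. Let $U_j$ be the corresponding union. Both $U_j$ and $U_{j+1}$ meet $\Lambda_{s_{j+1}}$, and by~\eqref{eq:run} both have size at least $(3ds_{j+1})^{1/\alpha}$. They thus belong to the same cluster, which is infinite since $|U_j|\to\infty$.
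\end{proof}

\subsection{The threshold estimate}

\par To apply Proposition~\ref{prop:tal} we need small influences. We obtain them by averaging over translations, an idea that goes back to Benjamini, Kalai and Schramm~\cite{bks}.

\begin{lemma}\label{lemma:derivative}
Let $0<p_0<p_1<1$. There exist $C_0=C_0(d)$ and $c_0=c_0(p_0,p_1)>0$ such that, for all $p\in[p_0,p_1]$ and all large $a$,
$$
\frac{d}{dp}q_p(a)\ge c_0\log s\,\Big(q_p(a)\big(1-q_p(a)\big)-C_0s^{-1/2}\Big).
$$
\end{lemma}

\begin{proof}
Write $q=q_p(a)$ and $q'$ for its derivative. Let $t:=\lfloor\sqrt s\rfloor$ and
$$
g:=\frac1{|\Lambda_t|}\sum_{y\in\Lambda_t}\mathbf 1_{E_a(y)},
$$
so that $\EE_p[g]=q$. Let $H$ be the union of all open $a$-pieces. Then $g=1$ if $H$ meets $\Lambda_{s-t}$, and $g=0$ if $H$ misses $\Lambda_{s+t}$.

Consider a box made of $m$ parallel layers, and add one more layer on one side. By stationarity, the probability that $H$ meets the new layer but not the box is non-increasing in $m$, and its sum over $m\ge0$ is at most one. It is therefore at most $1/m$. One passes from $\Lambda_{s-t}$ to $\Lambda_{s+t}$ by adding $4dt$ layers, each time to a box with all sides at least $s$, provided that $a$ is large. It follows that $\PP_p[0<g<1]\le4ds^{-1/2}$, and hence
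\begin{equation}\label{eq:var}
\var_p(g)=q(1-q)-\EE_p[g(1-g)]\ge q(1-q)-4ds^{-1/2}.
\end{equation}

By translation invariance and~\eqref{eq:russo}, every site $x$ satisfies
$$
\Inf_x(g)=\frac1{|\Lambda_t|}\sum_{y\in\Lambda_t}\Inf_{x-y}\big(\mathbf 1_{E_a(0)}\big)\le\frac{q'}{\sqrt s}.
$$
If $q'\le s^{1/4}$, then Proposition~\ref{prop:tal} applies with $\delta=s^{-1/4}$ and gives $q'\ge c_0\log s\,\var_p(g)$. If $q'>s^{1/4}$, the same bound holds for large $a$ because $\var_p(g)\le1$. Now use~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Fix $0<p_0<p_1<p_c$. We prove the claim at $p_0$, with
$$
\gamma:=\min\{1/4,\,c_0(p_1-p_0)/2\}.
$$
By~\eqref{eq:diam} there is an integer $\kappa$ with $2\le\kappa\le C\log a$ such that the origin is $(s,\kappa)$-good on the event $E_a(0)$. As there is no infinite cluster at $p_1$, Lemma~\ref{lemma:criterion} gives
\begin{equation}\label{eq:notone}
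1-q_{p_1}(a)\ge c(\log a)^{-4}.
\end{equation}

Suppose that $a$ is large and $q_{p_0}(a)>a^{-\gamma}$. By monotonicity, for all $p\in[p_0,p_1]$,
$$
q_p(a)\big(1-q_p(a)\big)\ge ca^{-1/4}(\log a)^{-4}\ge10\,C_0s^{-1/2}.
$$
By Lemma~\ref{lemma:derivative}, the function $p\mapsto\log\big(q_p(a)/(1-q_p(a))\big)$ then increases over $[p_0,p_1]$ by at least
$$
\tfrac9{10}c_0(p_1-p_0)\log s\ge\tfrac95\gamma\log\big(a/(6d)\big).
$$
By~\eqref{eq:notone} and our assumption, it increases by at most $\gamma\log a+4\log\log a+C$. The two bounds are incompatible for large $a$.
\end{proof}

\section{Packings and exponential decay}\label{sec:decay}

\par In this section we prove Theorem~\ref{teo:size}. For a finite set $A$, let $N_a(A)$ be the largest number of pairwise disjoint $a$-pieces contained in $A$. We first show that these numbers cannot all be small if $A$ is coherent, and then that they are unlikely to be large if $A$ is open. An integer is called \emph{dyadic} if it is a power of two.

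\subsection{Packing a coherent set}

\begin{lemma}\label{lemma:packing}
For every dyadic $a_0$ there exists $M=M(a_0,d,\alpha)$ such that, for every dyadic $w>a_0$ and every coherent set $A$ with $|A|\ge w$,
$$
|A|\le M\,wN_w(A)+2\sum_{\substack{a_0\le a<w\\ a\text{ dyadic}}}aN_a(A).
$$
\end{lemma}

\par It is essential that $M$ does not depend on $w$.

\begin{proof}
Let $X$ be the union of $N_w(A)$ disjoint $w$-pieces in $A$. Then $|X|\le2wN_w(A)$, and $X\ne\emptyset$ by Lemma~\ref{lemma:basic}(iii). Call the clusters of $A\setminus X$ \emph{fragments}. They are coherent. Each has size less than $w$, as it would otherwise contain one more $w$-piece. The fragments of size at least $a_0$ thus contribute at most the second term in the statement. It remains to show that the other fragments lie close to $X$.

For distinct fragments $P$ and $Q$, write $P\to Q$ if $\dist(P,Q)\le|P|^\alpha$. By~\eqref{eq:adm} this forces $|Q|<|P|$. Write $P\to X$ if $\dist(P,X)\le|P|^\alpha$. We claim that for every fragment $P$ there is a chain
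\begin{equation}\label{eq:chain}
P=Q_1\to Q_2\to\cdots\to Q_r\to X.
\end{equation}
Suppose not. Let $\mathcal D$ consist of $P$ and all fragments that can be reached from it, and let $B$ be the rest of $A$. Then $B\supseteq X$, and $\dist(Q,B)>|Q|^\alpha$ for every $Q\in\mathcal D$. Any two members of $\mathcal D$ satisfy~\eqref{eq:adm}, being clusters of the same set. Hence $\mathcal D\cup\{B\}$ is an admissible partition of $A$ with at least two classes, which is impossible.

Now let $|P|<a_0$. Sizes decrease strictly along~\eqref{eq:chain}, so $r<a_0$. Every $Q_i$ has diameter at most $a_0^{\alpha+1}$ by Lemma~\ref{lemma:tree}, and every arrow spans a distance at most $a_0^\alpha$. All sites of $P$ are therefore within distance $R:=2a_0^{\alpha+2}$ of $X$. Together, $X$ and these fragments have at most $|\Lambda_R|\,|X|$ sites, and the lemma holds with $M=2|\Lambda_R|$.
\end{proof}

\subsection{The cost of many pieces}

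\par The next bound has no factor for the number of possible sets $A$. We pay only for the approximate positions of the pieces.

\begin{lemma}\label{lemma:cost}
Let $a\ge3d$, $k\ge1$ and $n\ge ka$ be integers, and set $u:=n/(ka)$. The probability that the origin lies in an open coherent set $A$ with $|A|=n$ and $N_a(A)\ge k$ is at most
$$
\Big(C\big(u^{4\alpha}\log a\big)^{d+1}q_p(a)\Big)^k.
$$
\end{lemma}

\begin{proof}
Let $A$ be such a set, and mark one site in each of $k$ disjoint $a$-pieces in $A$. Take the tree of Lemma~\ref{lemma:tree}, with edge lengths $\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_{n-1}$, and walk around it from the origin, crossing each edge twice. Let $y_1,\ldots,y_k$ be the marked sites in order of first visit, and let $y_0:=0$.

The function $\ell(x):=\log(1+x/a^\alpha)$ is increasing, concave and subadditive on $[0,\infty)$. We bound $\dist(y_{j-1},y_j)$ by the length of the walk between the first visits to these sites, and separate the $k$ longest edges of the tree from the others. Subadditivity for the former and Jensen's inequality for the latter give
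\begin{equation}\label{eq:tour}
\sum_{j=1}^k\ell\big(\dist(y_{j-1},y_j)\big)\le2\sum_{i=1}^k\ell(\lambda_i)+k\,\ell\bigg(\frac2k\sum_{i>k}\lambda_i\bigg).
\end{equation}
For $i\le k$ we have $\lambda_i/a^\alpha\le(uk/i)^\alpha$. Since $u\ge1$ and $k!\ge(k/e)^k$, this yields
$$
\sum_{i=1}^k\ell(\lambda_i)\le k\log\big(2(eu)^\alpha\big).
$$
For the remaining edges,
$$
\sum_{i>k}\lambda_i\le\Big(\frac nk\Big)^{\alpha-1}\sum_{i=k+1}^{n-1}\frac n{i+1}\le k(ua)^\alpha\log(ua).
$$
As $\log(ua)\le u\log a$, the right-hand side of~\eqref{eq:tour} is at most $k\log(Cu^{4\alpha}\log a)$.

Let $z_j\in\ZZ^d$ be obtained by rounding each coordinate of $y_j/s$ downwards. Then $z_0=0$ and $y_j\in\Lambda_s(sz_j)$, so the events $E_a(sz_1),\ldots,E_a(sz_k)$ occur disjointly. Moreover, $\|z_j-z_{j-1}\|_\infty\le1+6d\dist(y_{j-1},y_j)/a^\alpha$, and hence
\begin{equation}\label{eq:sequence}
\prod_{j=1}^k\big(1+\|z_j-z_{j-1}\|_\infty\big)\le L^k,\quad\text{where }L:=Cu^{4\alpha}\log a.
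\end{equation}
The number of sequences $(z_1,\ldots,z_k)$ that satisfy~\eqref{eq:sequence} is at most
$$
\sum_{z_1,\ldots,z_k\in\ZZ^d}\ \prod_{j=1}^k\bigg(\frac{L}{1+\|z_j-z_{j-1}\|_\infty}\bigg)^{d+1}\le\big(CL^{d+1}\big)^k.
$$
By~\eqref{eq:bk}, each of them contributes probability at most $q_p(a)^k$.
\end{proof}

\subsection{A criterion for exponential decay}

\par Together, the two lemmas give a condition that involves only finitely many scales.

\begin{proposition}\label{prop:finite}
For every $\gamma>0$ and $a_1\ge3d$ there exist $w\ge a_1$ and $c,C>0$, depending only on $\gamma$, $a_1$, $d$ and $\alpha$, with the following property. If $q_p(a)\le a^{-\gamma}$ for all dyadic $a\in[a_1,w]$, then
$$
\PP_p\big[|\cC_0|\ge n\big]\le Ce^{-cn}\quad\text{for all }n\ge1.
$$
\end{proposition}

\begin{proof}
Set $\beta:=\gamma/(8\alpha(d+1))$, and let $C_1$ be the constant in Lemma~\ref{lemma:cost}. Choose a dyadic $a_0\ge a_1$ so large that
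\begin{equation}\label{eq:a0}
\sum_{\substack{a\ge a_0\\ a\text{ dyadic}}}a^{-\beta}\le\frac14\qquad\text{and}\qquad C_1(\log a)^{d+1}a^{-\gamma/2}\le e^{-1}\text{ for all }a\ge a_0.
\end{equation}
Let $M$ be as in Lemma~\ref{lemma:packing}, and choose a dyadic $w>a_0$ with $Mw^{-\beta}\le1/4$.

Let $A$ be a coherent set of size $n\ge w$. There is a dyadic $a\in[a_0,w]$ for which
\begin{equation}\label{eq:many}
N_a(A)\ge k_a:=\lceil na^{-1-\beta}\rceil,
\end{equation}
since otherwise Lemma~\ref{lemma:packing} would give $n\le n/4+n/2$. Fix such an $a$. The inequality~\eqref{eq:many} can hold only if $n\ge k_aa$, and then $u=n/(k_aa)$ lies in $[1,a^\beta]$, so that $u^{4\alpha(d+1)}\le a^{\gamma/2}$. By Lemma~\ref{lemma:cost} and~\eqref{eq:a0}, the origin lies in an open coherent set of size $n$ satisfying~\eqref{eq:many} with probability at most $e^{-k_a}$.

There are at most $w$ values of $a$. In view of Lemma~\ref{lemma:basic}(iv), we obtain for $n\ge w$ that
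$$
\PP_p\big[|\cC_0|\ge n\big]\le w\sum_{m\ge n}\exp\big(-mw^{-1-\beta}\big),
$$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:size}]
We may assume that $p>0$. Propositions~\ref{prop:density} and~\ref{prop:finite} give the bound $Ce^{-cn}$, with constants depending on $p$. Since $\PP_p[|\cC_0|\ge n]\le p<1$ for all $n\ge1$, the factor $C$ can be removed by decreasing $c$.
\end{proof}

\section{Stabilisers and the critical point}\label{sec:further}

\par We finish by deducing the two remaining theorems.

\bigskip

\par {\bf The radius of the stabiliser.} As observed in~\cite{ms}, the stabiliser is built from chains of clusters of decreasing size. This monotonicity makes a union bound over chains converge.

\begin{proof}[Proof of Theorem~\ref{teo:radius}]
In this proof constants may also depend on $p$. The middle inequality holds because $\cC_0\subseteq\cS_0$.

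For the upper bound, suppose that all clusters are finite and that $\cS_0$ contains a site $y$ with $\dist(0,y)\ge n$. By the definition of $\cS_0$, there are distinct clusters $K_1=\cC_0,K_2,\ldots,K_r$, of sizes $w_1,\ldots,w_r$, such that $\dist(K_i,K_{i+1})\le w_i^\alpha$ for $i<r$ and $\dist(K_r,y)\le w_r^\alpha$. By~\eqref{eq:adm} we have $w_1>\cdots>w_r$. Let $x_1:=0$ and $x_{r+1}:=y$, and for $1\le i<r$ let $x_{i+1}$ be a site of $K_{i+1}$ closest to $K_i$. Then~\eqref{eq:diam} gives $\dist(x_i,x_{i+1})\le C\phi(w_i)$ for $i\le r$. As $\phi$ is superadditive, $n\le C\phi(w_1+\cdots+w_r)$, which implies that
\begin{equation}\label{eq:total}
w_1+\cdots+w_r\ge c_1h(n)
\end{equation}
for some $c_1>0$.

The events that $x_i$ lies in an open coherent set of size $w_i$, for $1\le i\le r$, occur disjointly. By Theorem~\ref{teo:size}, the $i$th has probability at most $e^{-c_2w_i}$ for some $c_2>0$. We apply~\eqref{eq:bk} and sum over $x_2,\ldots,x_r$, and then over all strictly decreasing sequences that satisfy~\eqref{eq:total}. This gives
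$$
\PP_p\big[\rad(\cS_0)\ge n\big]\le e^{-c_1c_2h(n)/2}\prod_{w\ge1}\Big(1+C\phi(w)^de^{-c_2w/2}\Big).
$$
The product converges. It can be absorbed in the exponent, because the left-hand side is at most $p$.

For the lower bound, let $A_0:=\{0\}$ and
$$
A_{j+1}:=A_j\cup\big(A_j+(L_j+\lfloor2^{j\alpha}\rfloor)e_1\big),\quad\text{where }L_j:=\rad(A_j).
$$
Each $A_j$ has size $2^j$, contains the origin, and is coherent by Lemma~\ref{lemma:basic}(i). The recursion $L_{j+1}=2L_j+\lfloor2^{j\alpha}\rfloor$ gives $L_j=j2^{j-1}$ if $\alpha=1$, and $L_j\ge c\phi(2^j)$ for $j\ge1$ in all cases. Hence we can find $j$ with $L_j\ge n$ and $2^j\le Ch(n)$. The set $A_j$ is open with probability $p^{2^j}$, and in that case $\rad(\cC_0)\ge n$.
\end{proof}

\bigskip

\par {\bf The critical point.} Here we use that the hypothesis of Proposition~\ref{prop:finite} depends on finitely many sites.

\begin{proof}[Proof of Theorem~\ref{teo:critical}]
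Let $\gamma:=\epsilon/2$. Suppose that there is $a_1\ge3d$ such that $q_{p_c}(a)<a^{-\gamma}$ for all $a\ge a_1$, and let $w$ be given by Proposition~\ref{prop:finite}. Each $q_p(a)$ is a polynomial in $p$, and $p_c<1$. The hypothesis of that proposition therefore holds for some $p>p_c$. At this $p$ there is no infinite cluster, a contradiction.

Thus $q_{p_c}(a)\ge a^{-\gamma}$ for infinitely many $a$. On $E_a(0)$, the box $\Lambda_{C\phi(a)}$ contains at least $a$ sites $x$ with $|\cC_x|\ge a$. Taking expectations, we obtain
$$
\PP_{p_c}\big[|\cC_0|\ge a\big]\ge\frac{c\,a\,q_{p_c}(a)}{\phi(a)^d}\ge\frac{c\,a^{1-\alpha d-\epsilon/2}}{(\log a)^d}
$$
for these $a$. The right-hand side exceeds $a^{1-\alpha d-\epsilon}$ once $a$ is large.
\end{proof}

\end{document}
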